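\documentclass[reqno,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Tm}{T_{\max}}
\newcommand{\cL}{\mathcal{L}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[A short proof of a mass threshold]{A short proof of the mass threshold in chemotaxis systems with critical flux limitation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35B40; 35B33; 35B44; 35B50; 92C17}
\keywords{Chemotaxis; flux limitation; critical mass; maximum principle}

\begin{abstract}
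We study radial solutions of the chemotaxis system
\[
u_t=\Delta u-\nabla\cdot(u|\nabla v|^{\alpha-2}\nabla v),\qquad 0=\Delta v+u,
\]
in the unit ball of $\mathbb{R}^N$, $N\geq2$, at the critical exponent $\alpha=\frac{N}{N-1}$.
Mao, Wang and Yan (2025) proved that the mass alone decides between finite-time blow-up, convergence to a steady state and collapse in infinite time.
We give a short proof of their theorem.
The first integral of the stationary equation, evaluated along a time-dependent solution, solves a linear parabolic equation, and the weak maximum principle bounds it from both sides.
Boundedness, convergence and concentration then follow by integrating in the radial variable at a fixed time.
The proof also gives rates that depend on the initial datum only through its mass.
\end{abstract}

\maketitle

\section{Introduction}

Let $N\geq2$, $\Omega=B_1\subset\mathbb{R}^N$ and $\alpha=\frac{N}{N-1}$.
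Our subject is the flux-limited Keller--Segel problem
\begin{equation}\label{sys}
\begin{cases}
u_t=\Delta u-\nabla\cdot(u|\nabla v|^{\alpha-2}\nabla v), & x\in\Omega,\ t>0,\\
0=\Delta v+u, & x\in\Omega,\ t>0,\\
(\nabla u-u|\nabla v|^{\alpha-2}\nabla v)\cdot\nu=v=0, & x\in\partial\Omega,\ t>0,\\
u(\cdot,0)=u_0, & x\in\Omega,
\end{cases}
\end{equation}
for a cell density $u$ and a signal concentration $v$, with $\nu$ the outer unit normal.

For $N=2$ this is the Smoluchowski--Poisson system.
Biler, Karch, Lauren\c{c}ot and Nadzieja \cite{BKLN} showed that its radial solutions stabilize below the mass $8\pi$ and concentrate in infinite time at that mass.
Kavallaris and Souplet \cite{KS} determined the grow-up rate.
In higher dimensions, the exponent $\frac{N}{N-1}$ was found to separate boundedness from blow-up in related Neumann problems by Negreanu and Tello \cite{NT}, Tello \cite{Tello} and Winkler \cite{W22}.
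At this exponent Kohatsu and Senba \cite{KoSe} found the stationary densities
\begin{equation}\label{X}
X_\lambda(x)=\frac{N^{2N-1}}{(N-1)^{N-1}}\,\frac{\lambda^N}{(1+|\lambda x|^{\alpha})^N},\qquad \lambda>0.
\end{equation}
Their common mass in $\mathbb{R}^N$ is
\[
m_c=\omega_N\Big(\frac{N^2}{N-1}\Big)^{N-1},\qquad \omega_N=|\mathbb{S}^{N-1}|.
\]
Mao, Wang and Yan \cite{MWY} then identified $m_c$ as the threshold for \eqref{sys}.

\subsection*{Main results and ideas}

We reprove the main theorem of \cite{MWY}.

\begin{theorem}[{\cite[Theorem 1.1]{MWY}}]\label{thm:main}
Let $u_0\in C^0(\overline\Omega)$ be nonnegative and radial, with $m=\int_\Omega u_0\dd x>0$.
Let $(u,v)$ be the solution of \eqref{sys} on its maximal interval $[0,\Tm)$, as described in Section~\ref{sec:local}.
\begin{enumerate}
\item \textup{(Theorem~\ref{thm:super})} If $m>m_c$, the solution blows up at a time
\[
\Tm\leq T^\star:=\frac1{2N}\bigg(\Big(\frac m{m_c}\Big)^{\frac1{N-1}}-1\bigg)^{-1}.
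\]
\item \textup{(Theorem~\ref{thm:sub})} If $m<m_c$, the solution is global and bounded, and $u(\cdot,t)\to X_\lambda$ in $L^\infty(\Omega)$ as $t\to\infty$. Here $\lambda$ is the unique positive number with $\int_\Omega X_\lambda\dd x=m$.
\item \textup{(Theorem~\ref{thm:crit})} If $m=m_c$, the solution is global, and $u(\cdot,t)\overset{*}{\rightharpoonup}m_c\delta_0$ in $(C^0(\overline\Omega))'$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

In \cite{MWY}, boundedness comes from a nonlinear comparison principle, followed by a regularization of the system, $L^p$ estimates, Moser iteration and a compactness argument.
The large-time behavior comes from two Lyapunov functionals and a time-uniform H\"older estimate.
Global existence at the critical mass uses parabolic regularity up to the blow-up time and the strong maximum principle.
We need none of these tools.

Following \cite{JL}, let $M(r,t)=\int_0^r s^{N-1}u(s,t)\dd s$, and consider
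\[
Q=rM_r-NM+\tfrac1\alpha M^\alpha .
\]
The equation $Q=0$ is the first integral used in \cite[Section 4]{MWY} to classify steady states.
Our starting point is that, along any solution, $Q$ satisfies a linear parabolic equation with no zeroth-order term.
Two comparisons for this equation give
\begin{equation}\label{intro:key}
-\frac{r^2}{2t}\leq\frac QM\leq\frac{r^{\theta/2}}{t}
\qquad\text{whenever}\quad \theta:=1-\Big(\frac m{m_c}\Big)^{\frac1{N-1}}\geq0 .
\end{equation}
Thus $M(\cdot,t)$ solves a separable first-order ODE up to an error of order $1/t$.
Integrating this ODE yields (2) and the concentration in (3).
One more explicit barrier gives global existence in (3).
For (1) we keep the second-moment argument of \cite{Nagai,MWY}, which is already short.

The techniques behind \eqref{intro:key} have a long history.
Applying the maximum principle to an auxiliary first-order expression is the method of Friedman and McLeod \cite{FM}.
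Bounds of this kind for accumulated densities in chemotaxis appear in \cite[Lemma 4.1]{W19} and \cite[Lemma 3.3]{Fuest}.
The lower bound in \eqref{intro:key} comes from scale invariance, in the manner of B\'enilan and Crandall \cite{BC}, and may be viewed as an integrated Li--Yau inequality \cite{LY}.
Closest in spirit is the work of Elbar, Fern\'andez-Jim\'enez and Santambrogio \cite{EFS}.
They deduce $L^\infty$ bounds from Li--Yau and Aronson--B\'enilan estimates for the Keller--Segel system with critical diffusion in the whole space, without symmetry or flux limitation.
No result of these papers is used below.

Section~\ref{sec:local} derives the equation for $Q$, and Section~\ref{sec:super} proves (1).
Section~\ref{sec:steady} contains the estimate \eqref{intro:key}, from which (2) and (3) are deduced in Sections~\ref{sec:sub} and~\ref{sec:crit}.

\section{Local solutions and accumulated densities}\label{sec:local}

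Theorem~\ref{thm:main} is a statement about the local solution specified in \cite[Proposition 2.1]{MWY}, which is obtained by a standard fixed-point argument (cf.\ \cite{FLW}).
As in \cite{MWY}, this solution is the starting point.
We prove the theorem for every pair $(u,v)$ and $\Tm\in(0,\infty]$ with the following properties, all of which are listed in that proposition.
\begin{itemize}
\item[(S1)] The functions $u\in C^0(\overline\Omega\times[0,\Tm))\cap C^{2,1}((\overline\Omega\setminus\{0\})\times(0,\Tm))$ and $v\in C^{2,0}(\overline\Omega\times(0,\Tm))$ are radial and satisfy \eqref{sys} pointwise for $x\neq0$. Moreover, $u>0$ in $\overline\Omega\times(0,\Tm)$.
\item[(S2)] $\int_\Omega u(\cdot,t)\dd x=m$ for all $t\in[0,\Tm)$.
\item[(S3)] If $\Tm<\infty$, then $\limsup_{t\nearrow\Tm}\|u(\cdot,t)\|_{L^\infty(\Omega)}=\infty$.
\end{itemize}

Throughout, we write
\[
k=N-1,\qquad A=\frac{m_c}{\omega_N}=(N\alpha)^k,\qquad \theta=1-\Big(\frac m{m_c}\Big)^{1/k}.
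\]
Note that $k\alpha=N$, $N\alpha=N+\alpha\geq4$ and $\alpha\leq2$.
For $r\in[0,1]$ and $t\in[0,\Tm)$, set
\[
M=\int_0^r s^ku(s,t)\dd s,\qquad w=\Big(\frac MA\Big)^{1/k},\qquad
Q=rM_r-N(1-w)M,\qquad P=\int_0^r sM(s,t)\dd s .
\]
These four functions are continuous and vanish at $r=0$.
The function $w$ is nondecreasing in $r$, and $w(1,t)=1-\theta$.
Finally, define the linear operator
\[
\cL Z=Z_t-Z_{rr}-\frac{N\alpha w-N-1}{r}Z_r .
\]

\begin{lemma}\label{le:identities}
The functions $M$, $Q$ and $P$ belong to $C^{2,1}((0,1]\times(0,\Tm))$ and satisfy
\begin{gather}
M_t=M_{rr}+\frac{N\alpha w-k}{r}M_r,\label{eq:M}\\
P_t=Q,\qquad \cL Q=0,\qquad Q_r(1,t)=0.\label{eq:Q}
\end{gather}
\end{lemma}

\begin{proof}
By (S2), $M=m/\omega_N-\int_r^1s^ku\dd s$.
Hence $M$ and $M_r=r^ku$ are of class $C^{2,1}$ for $r,t>0$.
So is $Q$, because $M>0$ there.
The second equation in \eqref{sys} gives $v_r=-M/r^k$, so that $|v_r|^{\alpha-2}v_r=-N\alpha w/r$.
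The first equation therefore reads
\[
r^ku_t=\Big(M_{rr}+\frac{N\alpha w-k}{r}M_r\Big)_r .
\]
Integrating over $(r,1)$ and using the no-flux condition, we get \eqref{eq:M}.

Since $wM$ is a constant multiple of $M^\alpha$, we have
\[
Q_r=rM_{rr}+(N\alpha w-k)M_r=rM_t .
\]
In particular $Q_r(1,t)=0$, as $M(1,t)$ is constant.
Integrate $Q_r=rM_t$ over $(\varepsilon,r)\times(t_1,t_2)$ and let $\varepsilon\downarrow0$.
This gives $P(r,t_2)-P(r,t_1)=\int_{t_1}^{t_2}Q(r,t)\dd t$, that is, $P_t=Q$.
Finally,
\[
Q_t=r(M_t)_r+(N\alpha w-N)M_t=r\Big(\frac{Q_r}{r}\Big)_r+(N\alpha w-N)\frac{Q_r}{r},
\]
which is $\cL Q=0$.
\end{proof}

Our only tool is the weak maximum principle.
In the absence of a zeroth-order term, it needs no assumption on the drift, so the singularity at $r=0$ is harmless.

\begin{lemma}\label{le:mp}
Let $0\leq\tau<T\leq\infty$, and let $Z\in C^0([0,1]\times[\tau,T))\cap C^{2,1}((0,1]\times(\tau,T))$ satisfy $Z_t\leq Z_{rr}+cZ_r$ in $(0,1)\times(\tau,T)$ for some real-valued function $c$.
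Suppose that $Z\leq0$ on $\{t=\tau\}$ and on $\{r=0\}$, and that for each $t\in(\tau,T)$ either $Z(1,t)\leq0$ or $Z_r(1,t)<0$.
Then $Z\leq0$.
\end{lemma}

\begin{proof}
Otherwise $Z-\varepsilon t$ has a positive maximum on $[0,1]\times[\tau,T']$ for some $\varepsilon>0$ and $T'<T$.
The hypotheses force $t>\tau$ and $0<r<1$ at a maximum point.
There $Z_t\geq\varepsilon$, $Z_r=0$ and $Z_{rr}\leq0$, contrary to the differential inequality.
\end{proof}

\section{Finite-time blow-up}\label{sec:super}

For supercritical mass it suffices to evaluate $P_t=Q$ at $r=1$.
This is the moment argument of \cite[Section 3]{MWY} in our notation.

\begin{theorem}\label{thm:super}
If $m>m_c$, then $\Tm\leq T^\star$, and $u$ blows up in the sense of \textup{(S3)}.
\end{theorem}

\begin{proof}
Here $\theta<0$.
With $\ell=m/\omega_N$, we have $0\leq P(1,t)\leq\ell/2$ and
\[
P_t(1,t)=Q(1,t)=u(1,t)-N\theta\ell\geq N|\theta|\ell .
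\]
Hence $\Tm\leq(2N|\theta|)^{-1}=T^\star$.
\end{proof}

\section{Closeness to steady states}\label{sec:steady}

From now on $m\leq m_c$, so that $0\leq\theta<1$ and $w\leq1-\theta$.
The following estimate is the core of the proof.

\begin{proposition}\label{prop:key}
Let $q=Q/M$ and $\beta=\theta/2$. Then
\begin{equation}\label{eq:key}
-\frac{r^2}{2t}\leq q\leq\frac{r^\beta}{t}\qquad\text{in }(0,1]\times(0,\Tm).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Lower bound.}
Let $S=\int_0^rs^2M_r(s,t)\dd s=r^2M-2P$, so that $0\leq S\leq r^2M$.
Since $S_r=r^2M_r$ and $S_t=r^2M_t-2Q$, equation \eqref{eq:M} gives
\[
\cL S=r^2\Big(M_t-M_{rr}-\frac{N\alpha w-k}{r}M_r\Big)-2Q=-2Q .
\]
By \eqref{eq:Q}, the function $Z=-2tQ-S$ thus satisfies $\cL Z=0$ and $Z_r(1,t)=-u(1,t)<0$.
It is nonpositive for $t=0$ and for $r=0$.
Lemma~\ref{le:mp} yields $2tQ\geq-S\geq-r^2M$.

\emph{Upper bound.}
By \eqref{eq:M} we have $\cL M=2M_r/r$, and so
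\[
\cL(r^\beta M)=r^{\beta-2}\Big(2(1-\beta)\,rM_r+\beta\,(N+2-\beta-N\alpha w)\,M\Big).
\]
Here $2(1-\beta)\geq1$ and $N+2-\beta-N\alpha w\geq(2-\alpha)+N\alpha\theta-\beta\geq2\theta$.
Consequently
\begin{equation}\label{eq:barrier}
\cL(r^\beta M)\geq rM_r+\theta^2r^\beta M\geq Q .
\end{equation}
The function $Z=tQ-r^\beta M$ thus satisfies $\cL Z\leq0$ and $Z_r(1,t)\leq-u(1,t)<0$.
It is nonpositive for $t=0$ and for $r=0$.
Lemma~\ref{le:mp} yields $tQ\leq r^\beta M$.
\end{proof}

\begin{remark}
The identities above reflect two symmetries.
The relation $P_t=Q$ is the viscous Hamilton--Jacobi equation
\[
P_t=P_{rr}-\frac{N+1}{r}P_r+\frac1\alpha\Big(\frac{P_r}{r}\Big)^\alpha,
\]
and $\cL$ is its linearization.
The equation is invariant under time shifts and under $P\mapsto\mu^{-2}P(\mu r,\mu^2t)$.
Differentiating these two families gives $Q$ and $S+2tQ$.
\end{remark}

We next express $u$ in terms of $q$.
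By \eqref{X} and a differentiation in $r$,
\begin{equation}\label{eq:steady}
X_\lambda=\frac{NA\,b_\lambda}{(r^\alpha+b_\lambda)^N}
\quad\text{and}\quad
\int_0^rs^kX_\lambda\dd s=A\Big(\frac{r^\alpha}{r^\alpha+b_\lambda}\Big)^k,
\qquad\text{where } b_\lambda=\lambda^{-\alpha}.
\end{equation}
We vary the constant in this formula.
For $r,t>0$, define $b=b(r,t)\geq0$ by
\[
w=\frac{r^\alpha}{r^\alpha+b},\qquad\text{that is,}\qquad b=r^\alpha\,\frac{1-w}{w}.
\]

\begin{lemma}\label{le:ode}
In $(0,1]\times(0,\Tm)$ we have
\begin{equation}\label{eq:u}
u=\frac{A\,\big(N(1-w)+q\big)}{(r^\alpha+b)^k}=\frac{NA\,b}{(r^\alpha+b)^N}+\frac{A\,q}{(r^\alpha+b)^k},
\end{equation}
and, wherever $w<1$,
\begin{equation}\label{eq:b}
(\log b)_r=-\frac{q}{k\,r\,(1-w)} .
\end{equation}
\end{lemma}

\begin{proof}
By the definition of $q$,
\[
\frac{r^Nu}{M}=\frac{k\,rw_r}{w}=N(1-w)+q .
\]
Together with $M=Ar^N(r^\alpha+b)^{-k}$, this gives \eqref{eq:u}.
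Inserting it into $r(\log b)_r=\alpha-\frac{rw_r}{w(1-w)}$ gives \eqref{eq:b}.
\end{proof}

\section{Global boundedness and asymptotic stability}\label{sec:sub}

The remaining arguments in this section take place at a fixed time.

\subsection{\texorpdfstring{$\varepsilon$}{epsilon}-regularity}

The density is controlled as soon as some ball around the origin carries less than the critical mass.
The next statement is a quantitative counterpart of \cite[Proposition 5.1]{MWY} for $m\leq m_c$.

\begin{proposition}\label{prop:eps}
Let $m\leq m_c$ and $t\in(0,\Tm)$.
If $w(\rho,t)\leq1-\eta$ for some $\rho\in(0,1]$ and $\eta\in(0,1)$, then
\[
\|u(\cdot,t)\|_{L^\infty(\Omega)}\leq\frac{A}{\eta^k\rho^N}\Big(N+\frac1t\Big)\e^{1/(4\eta t)} .
\]
\end{proposition}

\begin{proof}
On $(0,\rho]$ we have $1-w\geq\eta$.
Hence \eqref{eq:b} and the lower bound in \eqref{eq:key} give $(\log b)_r\leq r/(2k\eta t)$ there.
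Since $b(\rho,t)\geq\eta\rho^\alpha$, integration over $(r,\rho)$ shows that
\[
r^\alpha+b\geq\eta\rho^\alpha\e^{-1/(4k\eta t)}
\]
for $r\leq\rho$.
For $r\geq\rho$ this inequality is trivial.
Insert it and $q\leq1/t$ into \eqref{eq:u}.
\end{proof}

\subsection{Stability}

For subcritical mass the exponent $\beta$ is positive, so the right-hand side of \eqref{eq:b} is integrable down to $r=0$.

\begin{theorem}\label{thm:sub}
If $m<m_c$, then $\Tm=\infty$ and the solution is bounded.
There is exactly one $\lambda>0$ with $\int_\Omega X_\lambda\dd x=m$, and for some $C=C(N,m)$,
\[
\|u(\cdot,t)-X_\lambda\|_{L^\infty(\Omega)}\leq\frac Ct\qquad\text{for all }t\geq1 .
\]
\end{theorem}

\begin{proof}
Fix $\tau\in(0,\Tm)$.
The density $u$ is bounded for $t\leq\tau$ by continuity, and for $t\geq\tau$ by Proposition~\ref{prop:eps} with $\rho=1$ and $\eta=\theta$.
By (S3), $\Tm=\infty$.
Since $v_r=-M/r^k$ and $v(1,t)=0$, the functions $v$ and $\nabla v$ are bounded as well.

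By \eqref{eq:steady}, $\int_\Omega X_\lambda\dd x=m_c(1+b_\lambda)^{-k}$.
This equals $m$ exactly when $b_\lambda=\theta/(1-\theta)$, which determines $\lambda$ and means that $b(1,t)=b_\lambda$ for all $t>0$.
Now \eqref{eq:key} implies $|q|\leq r^\beta/t$, and $1-w\geq\theta$.
Integrating \eqref{eq:b} over $(r,1)$, we find
\[
\Big|\log\frac{b(r,t)}{b_\lambda}\Big|\leq\frac1{k\theta t}\int_0^1s^{\beta-1}\dd s=\frac{2}{k\theta^2t}.
\]
For $t\geq1$, therefore, $b$ stays in a compact interval $I\subset(0,\infty)$ and $|b-b_\lambda|\leq C/t$, with $I$ and $C$ depending only on $N$ and $m$.
The map $b\mapsto b(r^\alpha+b)^{-N}$ is Lipschitz on $I$, uniformly in $r\in[0,1]$.
Comparing \eqref{eq:u} with \eqref{eq:steady} and using $|q|\leq1/t$, we obtain the claim.
\end{proof}

\begin{remark}
The convergence is in fact exponential.
By \eqref{eq:key} and \eqref{eq:barrier}, Lemma~\ref{le:mp} applies to $Z=\pm Q-\e^{-\theta^2(t-1)}r^\beta M$ with $\tau=1$.
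Hence $|q|\leq\e^{-\theta^2(t-1)}r^\beta$ for $t\geq1$, and the proof above gives the rate $C(N,m)\,\e^{-\theta^2t}$.
\end{remark}

\section{Infinite-time chemotactic collapse}\label{sec:crit}

It remains to treat the critical mass, for which $\theta=\beta=0$ and $M(1,t)=A$.

\begin{theorem}\label{thm:crit}
If $m=m_c$, then $\Tm=\infty$ and
\begin{equation}\label{eq:tail}
\int_{\Omega\setminus B_r}u(\cdot,t)\dd x\leq\frac{m_c}{Nr^Nt}\qquad\text{for all }r\in(0,1)\text{ and }t>0 .
\end{equation}
In particular, $u(\cdot,t)\overset{*}{\rightharpoonup}m_c\delta_0$ as $t\to\infty$.
\end{theorem}

To apply Proposition~\ref{prop:eps}, we check that the mass cannot all reach the origin in finite time.

\begin{lemma}\label{le:outer}
Let $m=m_c$ and $\tau\in(0,\Tm)$.
Then there is $\varepsilon>0$ such that
\[
A-M\geq\varepsilon\,\e^{-18(t-\tau)}(1-r^2)^2\qquad\text{in }[0,1]\times[\tau,\Tm).
\]
\end{lemma}

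\begin{proof}
Put $y=1-r^2$ and $\psi=\e^{-18(t-\tau)}y^2$.
Since $N\alpha w-k\leq\alpha+1\leq3$,
\begin{align*}
\e^{18(t-\tau)}\Big(\psi_t-\psi_{rr}-\frac{N\alpha w-k}{r}\psi_r\Big)
&=-18y^2-8+12y+4(N\alpha w-k)y\\
&\leq-2(3y-2)^2\leq0 .
\end{align*}
Choose $\varepsilon\in(0,A]$ with $N\varepsilon\leq\min u(\cdot,\tau)$.
Then $A-M(r,\tau)\geq\varepsilon(1-r^N)\geq\varepsilon y^2$.
Thus $Z=\varepsilon\psi+M-A$ is nonpositive for $t=\tau$, for $r=0$ and for $r=1$.
In view of \eqref{eq:M}, Lemma~\ref{le:mp} applies with $c=(N\alpha w-k)/r$ and gives $Z\leq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Suppose that $\Tm<\infty$, and let $\tau=\Tm/2$.
By Lemma~\ref{le:outer}, there is $\eta\in(0,1)$ with $w(\frac12,t)\leq1-\eta$ for all $t\in[\tau,\Tm)$.
Proposition~\ref{prop:eps} then bounds $u$ uniformly on this interval, contradicting (S3).
So $\Tm=\infty$.

Since $M=Aw^k\leq Aw$, we have $(1-w)M\leq(1-w)A\leq A-M$.
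The upper bound in \eqref{eq:key} therefore gives $rM_r\leq N(A-M)+A/t$, that is,
\[
\big(r^N(A-M)\big)_r\geq-\frac{Ar^{N-1}}{t}.
\]
Integrating over $(r,1)$ yields $r^N(A-M)\leq A/(Nt)$, which is \eqref{eq:tail}.
Finally, for $\varphi\in C^0(\overline\Omega)$ and $r\in(0,1)$, (S2) and \eqref{eq:tail} give
\[
\Big|\int_\Omega u(\cdot,t)\varphi\dd x-m_c\varphi(0)\Big|
\leq m_c\sup_{B_r}|\varphi-\varphi(0)|+\frac{2m_c\|\varphi\|_{L^\infty(\Omega)}}{Nr^Nt}.
\]
Letting $t\to\infty$ and then $r\downarrow0$ proves the convergence.
\end{proof}

Theorems~\ref{thm:super}, \ref{thm:sub} and~\ref{thm:crit} together prove Theorem~\ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{BC}
Ph.~B\'enilan and M.~G. Crandall,
\emph{Regularizing effects of homogeneous evolution equations},
in: Contributions to Analysis and Geometry, Johns Hopkins Univ. Press, Baltimore, 1981, 23--39.

\bibitem{BKLN}
P.~Biler, G.~Karch, Ph.~Lauren\c{c}ot and T.~Nadzieja,
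\emph{The $8\pi$-problem for radially symmetric solutions of a chemotaxis model in a disc},
Topol. Methods Nonlinear Anal. \textbf{27} (2006), 133--147.

\bibitem{EFS}
C.~Elbar, A.~Fern\'andez-Jim\'enez and F.~Santambrogio,
\emph{A Li--Yau and Aronson--B\'enilan approach for the Keller--Segel system with critical exponent},
arXiv:2512.17772.

\bibitem{FM}
A.~Friedman and B.~McLeod,
\emph{Blow-up of positive solutions of semilinear heat equations},
Indiana Univ. Math. J. \textbf{34} (1985), 425--447.

\bibitem{Fuest}
M.~Fuest,
\emph{Approaching optimality in blow-up results for Keller--Segel systems with logistic-type dampening},
arXiv:2007.01184.

\bibitem{FLW}
J.~Fuhrmann, J.~Lankeit and M.~Winkler,
\emph{A double critical mass phenomenon in a no-flux-Dirichlet Keller--Segel system},
J. Math. Pures Appl. \textbf{162} (2022), 124--151.

\bibitem{JL}
W.~J\"ager and S.~Luckhaus,
\emph{On explosions of solutions to a system of partial differential equations modelling chemotaxis},
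Trans. Amer. Math. Soc. \textbf{329} (1992), 819--824.

\bibitem{KS}
N.~I. Kavallaris and Ph.~Souplet,
\emph{Grow-up rate and refined asymptotics for a two-dimensional Patlak--Keller--Segel model in a disk},
SIAM J. Math. Anal. \textbf{40} (2009), 1852--1881.

\bibitem{KoSe}
S.~Kohatsu and T.~Senba,
\emph{Self-similar solutions to a flux-limited Keller--Segel system}, 2025; quoted here from \cite{MWY}.

\bibitem{LY}
P.~Li and S.-T. Yau,
\emph{On the parabolic kernel of the Schr\"odinger operator},
Acta Math. \textbf{156} (1986), 153--201.

\bibitem{MWY}
X.~Mao, H.~Wang and J.~Yan,
\emph{Mass threshold for global existence in chemotaxis systems with critical flux limitation},
arXiv preprint, July 2025.

\bibitem{Nagai}
T.~Nagai,
\emph{Blow-up of radially symmetric solutions to a chemotaxis system},
Adv. Math. Sci. Appl. \textbf{5} (1995), 581--601.

\bibitem{NT}
M.~Negreanu and J.~I. Tello,
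\emph{On a parabolic-elliptic system with gradient dependent chemotactic coefficient},
J. Differential Equations \textbf{265} (2018), 733--751.

\bibitem{Tello}
J.~I. Tello,
\emph{Blow up of solutions for a parabolic-elliptic chemotaxis system with gradient dependent chemotactic coefficient},
Comm. Partial Differential Equations \textbf{47} (2022), 307--345.

\bibitem{W19}
M.~Winkler,
\emph{How unstable is spatial homogeneity in Keller--Segel systems? A new critical mass phenomenon in two- and higher-dimensional parabolic-elliptic cases},
Math. Ann. \textbf{373} (2019), 1237--1282.

\bibitem{W22}
M.~Winkler,
\emph{A critical blow-up exponent for flux limitation in a Keller--Segel system},
Indiana Univ. Math. J. \textbf{71} (2022), 1437--1465.

\end{thebibliography}

\end{document}
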